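# The Friedel sum rule and optimal remainder bounds for randomly sprinkled graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knowles and Polzer expanded the density of states of a randomly sprinkled graph to first order in the sprinkling probability $p$, after testing against $C^8$ functions. We remove the smoothing on $\mathbb Z^d$, $d\ge2$, and on regular trees: the integrated density of states obeys the expansion at fixed energy, with error $O(p^{13/12})$ in the bulk, uniformly in the law of the attached graphs. For arbitrary cores we improve their remainder bounds from $(\operatorname{Im}z)^{-7}$ to $(\operatorname{Im}z)^{-3}$ and from $C^8$ to $C^{2,\alpha}$, remove their extra hypotheses, and show that the exponents $3$ and $2$ are optimal.

## 1. Setting and previous results

We use the model of [KP]. Finite, possibly random, core graphs $\mathbb G_N$ on $n=n_N\to\infty$ vertices converge in the Benjamini–Schramm sense to $(\mathbb G,o)$. Let $B$ be the adjacency operator of the core, $K(z)=(B-z)^{-1}$ and $g=K_{oo}$.

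A *decoration* is a graph on $m$ vertices, with adjacency matrix $T$, together with a nonzero vector $\varphi\in\{0,1\}^m$. (Decorations with $\varphi=0$ can be treated as absent.) Fix a law $Q$ on decorations, with expectation $\mathsf E$. As throughout [KP], we assume $\mathsf Em<\infty$.

Each core vertex $x$ carries independent variables $(T_x,\varphi_x)\sim Q$ and $\chi_x\sim\mathrm{Ber}(p)$, where $0<p<1$. If $\chi_x=1$, the decoration is added and $x$ is joined to the support of $\varphi_x$. Let $A$ be the resulting adjacency matrix. Put
$$r(z)=\langle\varphi,(T-z)^{-1}\varphi\rangle,\qquad \kappa=\|\varphi\|^2,\qquad \bar\kappa=\mathsf E\kappa .$$
Let $S_*$ be the set of poles of $r$, and $Z(E)$ the number of its zeros in $(-\infty,E]$.

Write $\mu_X$ for the eigenvalue counting measure of a matrix $X$. Discarding the eigenvectors that vanish on the core ("tuning forks") leaves the measure [KP, Prop. 4.8]
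$$\hat\mu=\mu_A-\sum_x\chi_x\Big(\mu_{T_x}-\sum_{\lambda\in S_*^x}\delta_\lambda\Big).\tag{1.1}$$
By [KP, Lemma 6.1], the distribution function of $n^{-1}\mathbb E\hat\mu$ converges uniformly to that of a measure $\nu_p$, called $\hat\nu$ there. Let $F_p$ and $s_p$ be the distribution function and Stieltjes transform of $\nu_p$. The measure $\nu_0$ is the density of states of the core. Define $S_p$ and $R_p$ by
$$s_p=s_0+ph+p^2S_p,\qquad \nu_p=\nu_0+p\phi+p^2R_p,\qquad h=\mathbb E\Big[\frac{(gr)'}{1-gr}+\sum_{\lambda\in S_*}\frac1{\lambda-z}\Big].$$
Here $\phi$ is the distribution $\lim_{\eta\downarrow0}\pi^{-1}\operatorname{Im}h(\cdot+i\eta)$.

The best previous results for this model are due to Knowles and Polzer.

* **At fixed energy** [KP, Thm 2.16],
$$0\le F_p(E)-F_0(E)-p\,\mathsf EZ(E)\le p.\tag{1.2}$$
This leaves the term of order $p$ undetermined.
* **After smoothing** [KP, Thms 2.19, 2.20], one has locally $|S_p(z)|\le C(1-p)^{-1}(\operatorname{Im}z)^{-7}$ and $|R_p(f)|\le C(1-p)^{-1}\|f\|_{C^8}$. This assumes $\mathsf Em^2<\infty$ and an almost sure lower bound on $\operatorname{Im}r$.
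* **Anderson-percolation representation** [KP, Thm 2.5]. Let $H_E$ be $B-\operatorname{diag}(\chi_xr_x(E))$ with the sites of infinite potential deleted, and let $\rho_E$ be its density of states. The measures $\rho_E$ determine the atoms of $\nu_p$ and give lower bounds on intervals.

For Bernoulli Schrödinger operators, Klopp [Kl] proved a low-concentration expansion in the sense of distributions and deduced the behaviour of the integrated density of states in spectral gaps. Moduli of continuity in the disorder are given in [HM, Sh]. The weak-disorder results [BDH, OA] on $\mathbb Z^d$ concern small Gaussian or uniform potentials at every site, whereas ours are rare, discrete and possibly infinite. On trees, the Green function bounds of [AB] reach the real axis under a moment condition on the potential, which fails at the poles of $r$.

## 2. New results

For $w\neq0$ with $\operatorname{Im}w\le0$, put $\vartheta(w)=-\pi^{-1}\arg w\in[0,1]$. Set $\vartheta(0)=1$ and $\vartheta(\infty)=0$. For a deterministic vertex-transitive core, write $g(E)=g(E+i0)$ and
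$$a=1/r(E)\in\mathbb R\cup\{\infty\},\qquad \Xi(E)=\mathsf E\big[Z(E)+\vartheta(a-g(E))\big].$$
Factoring the rational function $r$ gives
$$h=\mathbb E\Big[\sum_{r(\mu)=0}\frac1{\mu-z}-\partial_z\log(1/r-g)\Big],\tag{2.1}$$
so $\Xi'=\phi$ as distributions.

**Theorem 1 (expansion without smoothing).** Let $\mathbb G$ be $\mathbb Z^d$ or the $d$-regular tree with $d\ge3$, and let $I=\mathbb R$. Alternatively, let $\mathbb G=\mathbb Z^2$ and let $I\subset\mathbb R\setminus\{0,\pm4\}$ be compact. There is $C=C(\mathbb G,I)$ such that for all $Q$, all $p$ and all $E\in I$,
$$\big|F_p(E)-F_0(E)-p\,\Xi(E)\big|\le Cp^{13/12}+Cp\,\mathsf E\min\Big\{1,\frac{p^{1/12}}{|a-g(E)|}\Big\}.$$
In particular, on compact subsets of $I$ in the interior of the spectrum of $B$,
$$F_p(E)=F_0(E)+p\,\Xi(E)+O(p^{13/12})\quad\text{uniformly in $E$ and $Q$.}\tag{2.2}$$

Formula (2.2) is Friedel's sum rule [Fr] for a positive density of impurities. It includes the eigenvalues of the attached graphs, where $\nu_p$ can have atoms. The second error term is needed: at an impurity level $a=g(E)$ outside the band, $\Xi$ jumps while $F_p$ need not [KP, Prop. 2.23].

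**Theorem 2 (general criterion).** Let $\mathbb G$ be deterministic and vertex transitive. Suppose that $g(E)$ exists and is finite, that $Q(a=g(E))=0$, and that
$$\eta\sum_y|K_{oy}(E+i\eta)|^4\to0\quad\text{as }\eta\downarrow0.\tag{2.3}$$
Then $F_p(E)=F_0(E)+p\,\Xi(E)+o(p)$.

Condition (2.3) cannot be dropped. For $\mathbb Z$ decorated with single leaves, symmetry and [KP, Prop. 2.13] give $F_p(0)-F_0(0)-p\,\Xi(0)=\frac{p(1-p)}{2(2-p)}$.

**Theorem 3 (optimal smoothed remainder).** Let $0<\alpha<1$.

(i) For every core, every $Q$, every $p$, all $z\in\mathbb C^+$ and all $f\in C_c^{2,\alpha}(\mathbb R)$,
$$|S_p(z)|\le11\,\bar\kappa\,(\operatorname{Im}z)^{-3},\qquad |R_p(f)|\le C_\alpha\bar\kappa\,\|f\|_{C^{2,\alpha}} .$$

(ii) There are a regular tree and a deterministic decoration for which neither $|S_p(z)|\le C(\operatorname{Im}z)^{-2-\alpha}$ nor $|R_p(f)|\le C\|f\|_{C^{1,\alpha}}$ holds uniformly as $p\downarrow0$, even with $z$ and $\operatorname{supp}f$ in a suitable fixed bounded set.

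We also extend the Anderson-percolation representation to an identity for the whole distribution function.

**Proposition 4.** If the core degrees or the decorations are bounded, as in [KP, Thm 2.5], then for every $E$,
$$F_p(E)=p\,\mathsf E\big|S_*\cap(-\infty,E]\big|+\big(1-p\,Q(E\in S_*)\big)\,\rho_E((-\infty,E]).$$

We do not claim that $13/12$ is optimal. The energies $0,\pm4$ on $\mathbb Z^2$ and the endpoint $C^2$ in Theorem 3 are not treated.

**Method.** An error $o(p)$ requires spectral resolution finer than $p$, which is beyond the reach of Theorem 3. We reduce the problem to the inertia of a linear matrix pencil. Following [BDH], we bound the variance of the Green function by its $\ell^4$ norm and expand around a shifted energy. The new ingredient is an $\ell^4$ bound for arbitrarily strong impurities, which comes from Schur's product theorem (Lemmas 6 and 7).

## 3. Preliminaries and an inertia formula

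Write $\mathbb E_q$ for expectation when the $\chi_x$ have mean $q$. With $\nabla_xF=F|_{\chi_x=1}-F|_{\chi_x=0}$, in finite volume we have
$$\partial_q\mathbb E_qF=\sum_x\mathbb E_q\nabla_xF.\tag{3.1}$$

For $z\in\mathbb C^+$ and i.i.d. numbers $v_x$ with $\operatorname{Im}v_x\ge0$, independent of $\chi$, let
$$G=\big(B-z-\operatorname{diag}(\chi_xv_x)\big)^{-1}.$$
This matrix is complex symmetric. Superscripts, as in $G^x$ and $G^{xy}$, mean that $\chi$ is set to $0$ at those sites. Put $t_x=(1/v_x-G^x_{xx})^{-1}$, with $t_x=0$ if $v_x=0$. The rank-one formula gives
$$G_{yu}=G^x_{yu}+\chi_xt_xG^x_{yx}G^x_{xu},\qquad \chi_xv_xG_{xu}=\chi_xt_xG^x_{xu}.\tag{3.2}$$
Since $\operatorname{Im}G\ge(\operatorname{Im}z)\,G^*G$, we have the Ward inequality
$$\sum_y|G_{xy}|^2\le\operatorname{Im}G_{xx}/\operatorname{Im}z.\tag{3.3}$$
For any $F\ge0$,
$$\mathbb E_q\big[F|_{\chi_x=0}\big]\le(1-q)^{-1}\mathbb E_qF.\tag{3.4}$$
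We also use the standard fact that local convergence implies convergence in law of resolvent entries at the root.

Fix a finite core and $E\in\mathbb R$. Let $W=\{x:\chi_x=1,\ a_x\ne\infty\}$, let $\Pi$ be the inclusion of $\ell^2(W)$ into $\ell^2$ of the core, and set
$$D=\operatorname{diag}(a_x)_{x\in W},\qquad \mathcal L=\mathcal L(E)=\begin{pmatrix}B-E&\Pi\\ \Pi^*&D\end{pmatrix}.$$
Let $\operatorname{ind}X$ be the number of eigenvalues $\le0$ of a Hermitian matrix $X$. It is invariant under congruence, and hence additive under Schur complements.

**Lemma 5.** For every $E$,
$$\operatorname{ind}\mathcal L=\#\{x\in W:a_x\le0\}+\operatorname{ind}(H_E-E),\tag{3.5}$$
$$\hat\mu((-\infty,E])=\sum_x\chi_xZ_x(E)+\operatorname{ind}\mathcal L.\tag{3.6}$$

*Proof.* Eliminate the nonzero entries of $D$ by a Schur complement. The $k$ sites with $a_x=0$, together with their copies in $W$, then form a block $\begin{pmatrix}*&1_k\\1_k&0\end{pmatrix}$. This block is invertible and has index $k$. The upper left block of its inverse is zero, so eliminating it leaves $H_E-E$. This proves (3.5).

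The poles and zeros of $r$ interlace, so
$$|S_*\cap(-\infty,E]|=Z(E)+\mathbf 1\{a\le0\}.\tag{3.7}$$
If $E$ is not an eigenvalue of any $T_x$, then
$$\operatorname{ind}(A-E)=\sum_x\chi_x\operatorname{ind}(T_x-E)+\operatorname{ind}(H_E-E).$$
Together with (1.1), (3.5) and (3.7), this gives (3.6) for such $E$.

It remains to check that $\operatorname{ind}\mathcal L(E)$ is right continuous. Let $E'\downarrow E$. At decorated sites with $r_x(E)=0$ we have $1/r_x(E')\to+\infty$, and eliminating these entries does not change the index. The other entries $1/r_x$ are continuous and decreasing near $E$. What remains is $\mathcal L(E)$ plus a negative semidefinite matrix tending to $0$. Its index is eventually $\operatorname{ind}\mathcal L(E)$. ∎

*Proof of Proposition 4.* By (3.5)–(3.7),
$$\hat\mu((-\infty,E])=\sum_x\chi_x|S^x_*\cap(-\infty,E]|+\operatorname{ind}(H_E-E).$$
By [KP, Props. 4.12, 4.14], the finite-volume measures $\rho_{E,N}$ converge weakly to $\rho_E$, and $\rho_{E,N}(\{E\})\to\rho_E(\{E\})$. The portmanteau theorem then gives convergence on $(-\infty,E]$. Divide by $n$, take expectations and apply the law of large numbers. ∎

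## 4. A local law below the scale $p$

In Sections 4 and 5 the core $\mathbb G$ is deterministic and vertex transitive, and $g(E)$ exists and is finite. The $a_x$ may be any i.i.d. variables in $\mathbb R\cup\{\infty\}$.

Fix $p,\varepsilon\in(0,\frac12]$. Put
$$\delta=p+p\sum_y|K_{oy}(E+ip)|^4,\qquad \omega=\sup\big\{|g(z)-g(E)|:\ |z-E|\le2p/\varepsilon,\ \operatorname{Im}z\ge p\varepsilon\big\}.$$
Assume $\delta,\omega\le1$. Constants $C$ in these two sections depend only on an upper bound for $|g(E)|$.

For $\zeta\in\mathbb C^+$, let $G=G(\zeta)$ be the operator of Section 3 with
$$z=E+p\zeta,\qquad v_x=(a_x-\zeta)^{-1}.$$
In this section we work on $\mathbb G$ itself, with $\mathbb E=\mathbb E_q$ for some $q\le p$. We estimate $G(\zeta)$ for $|\zeta|\le1$ and $\operatorname{Im}\zeta\ge\varepsilon$. For such $\zeta$,
$$|t_x|=|a_x-\zeta-G^x_{xx}|^{-1}\le1/\varepsilon .$$

All random operators below are uniformly bounded and equivariant under automorphisms of $\mathbb G$ acting on the marks. A Benjamini–Schramm limit is unimodular, so $X\mapsto\mathbb EX_{oo}$ is a trace on such operators [AL, §5]. In particular, $\mathbb E(XY)_{oo}\ge0$ whenever $X,Y\ge0$. Define
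$$\|X\|_4^4=\mathbb E\sum_y|X_{oy}|^4 .$$
The next lemma is a matrix form of the Hardy–Littlewood majorant property.

**Lemma 6.** Let $X$ be complex symmetric and $Y$ real symmetric. Suppose $|\langle\psi,X\psi\rangle|\le\langle\psi,Y\psi\rangle$ for all real $\psi$. Then $\|X\|_4\le2\|Y\|_4$.

*Proof.* Suppose first that $X$ is real, so that $Y\pm X\ge0$. Let $\circ$ be the entrywise product. By Schur's product theorem,
$$Y\circ Y-X\circ X=(Y-X)\circ(Y+X)\ge0,$$
$$Y\circ Y+X\circ X=\tfrac12\big[(Y+X)^{\circ2}+(Y-X)^{\circ2}\big]\ge0 .$$
The trace of the product of these two operators is $\|Y\|_4^4-\|X\|_4^4$, which is therefore nonnegative. In general, apply this to $\operatorname{Re}X$ and $\operatorname{Im}X$. ∎

**Lemma 7.** $p\,\|G(\zeta)\|_4^4\le C\delta\varepsilon^{-4}$.

*Proof.* Write $K=K(E+ip)$.

*Step 1: reduction to $\zeta=i$.* For real $\psi$, the function $H(\zeta)=\langle\psi,G(\zeta)\psi\rangle$ is holomorphic with $\operatorname{Im}H\ge0$. Its Nevanlinna representation is
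$$H(\zeta)=\operatorname{Re}H(i)+c\zeta+\int\Big(\zeta+\frac{1+\zeta^2}{\lambda-\zeta}\Big)\mu(d\lambda),$$
where $c\ge0$, $\mu\ge0$ and $c+\mu(\mathbb R)=\operatorname{Im}H(i)$. Hence $|H(\zeta)-\operatorname{Re}H(i)|\le3\varepsilon^{-1}\operatorname{Im}H(i)$. Lemma 6, applied to $G(\zeta)-\operatorname{Re}G(i)$, gives
$$\|G(\zeta)\|_4\le7\varepsilon^{-1}\|G(i)\|_4.$$

*Step 2: a majorant that is linear in $\chi$.* The Woodbury identity gives
$$G(i)=K+K\Pi\,(D-i-\Pi^*K\Pi)^{-1}\,\Pi^*K.$$
The middle inverse has norm at most $1$, because $\operatorname{Im}K\ge0$. For real $\psi$ we have $K^*\psi=\overline{K\psi}$, so
$$|\langle\psi,(G(i)-K)\psi\rangle|\le\sum_u\chi_u|(K\psi)_u|^2=\langle\psi,Y\psi\rangle,\qquad Y_{xy}=\sum_u\chi_u\operatorname{Re}\big(\overline{K_{ux}}K_{uy}\big).$$
By Lemma 6, $\|G(i)\|_4\le\|K\|_4+2\|Y\|_4$.

*Step 3: the norm of $Y$.* We have $\mathbb EY=qK^*K=(q/p)\operatorname{Im}K$, so $\|\mathbb EY\|_4\le\|K\|_4$. The fourth moment formula for independent sums gives
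$$\|Y-\mathbb EY\|_4^4\le3q^2\sum_y\Big(\sum_u|K_{ou}|^2|K_{uy}|^2\Big)^2+q\sum_{y,u}|K_{ou}|^4|K_{uy}|^4 .$$
Every row and column of $(|K_{uy}|^2)$ sums to $\operatorname{Im}g(E+ip)/p\le C/p$. By Cauchy–Schwarz, the first term is at most $C\|K\|_4^4$. The second equals $q\|K\|_4^8\le\delta\|K\|_4^4$. Thus $\|G(i)\|_4\le C\|K\|_4$, and $p\|K\|_4^4\le\delta$ finishes the proof. ∎

**Proposition 8.** $\mathbb E\,|G^o_{oo}(\zeta)-g(E)|\le\omega+C\delta^{1/2}\varepsilon^{-9/2}$.

*Proof.* Let $\bar g=\mathbb EG_{oo}$ and $V=\mathbb E|G_{oo}-\bar g|^2$. The Efron–Stein inequality, (3.2), (3.4) and Lemma 7 give
$$V\le\sum_u\mathbb E|G_{oo}-G^u_{oo}|^2\le q\varepsilon^{-2}\sum_u\mathbb E|G^u_{ou}|^4\le2p\varepsilon^{-2}\|G\|_4^4\le C\delta\varepsilon^{-6}.$$
By (3.4), $\mathbb E|G^o_{oo}-\bar g|^2\le2V$. It remains to locate $\bar g$.

For $w\in\mathbb C^+$ let $\tau(w)=\mathsf E(a-\zeta-w)^{-1}$. Put $\sigma=q\tau(\bar g)$ and $\upsilon=\mathsf E|a-\zeta-\bar g|^{-2}$. Then
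$$|\sigma|\le p/\varepsilon,\quad \operatorname{Im}\sigma\ge q\upsilon\operatorname{Im}\bar g,\quad |\tau(\bar g)|^2\le\upsilon,\quad |\tau(w)-\tau(\bar g)|^2\le\upsilon\varepsilon^{-2}|w-\bar g|^2.\tag{4.1}$$

Let $M=K(z+\sigma)$, so that $G-M=M\operatorname{diag}(\chi_uv_u-\sigma)\,G$. The matrix $G^u$ is independent of $(\chi_u,a_u)$, so (3.2) gives
$$\mathbb E[\chi_uv_uG_{uo}]=q\,\mathbb E[\tau(G^u_{uu})G^u_{uo}]=q\,\mathbb E\Big[\frac{1-\chi_u}{1-q}\,\tau(G_{uu})G_{uo}\Big].$$
Therefore $\bar g-g(z+\sigma)=q\sum_uM_{ou}\,\mathbb E[\xi_uG_{uo}]$, where
$$\xi_u=\frac{1-\chi_u}{1-q}\big(\tau(G_{uu})-\tau(\bar g)\big)+\frac{q-\chi_u}{1-q}\,\tau(\bar g).$$
By transitivity and (4.1), $\mathbb E|\xi_u|^2\le8\upsilon(\varepsilon^{-2}V+q)$. Apply Cauchy–Schwarz, and then (3.3) to both $M$ and $G$:
$$|\bar g-g(z+\sigma)|^2\le8q^2\upsilon(\varepsilon^{-2}V+q)\,\frac{\operatorname{Im}g(z+\sigma)}{\operatorname{Im}(z+\sigma)}\,\frac{\operatorname{Im}\bar g}{p\varepsilon}\le\frac8\varepsilon(\varepsilon^{-2}V+q)\operatorname{Im}g(z+\sigma).$$
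The last step uses $q\upsilon\operatorname{Im}\bar g\le\operatorname{Im}\sigma$ and $q\le p$.

The point $z+\sigma$ lies in the region defining $\omega$. So $|g(z+\sigma)-g(E)|\le\omega$, and the right side above is at most $C\delta\varepsilon^{-9}$. ∎

## 5. From the local law to eigenvalue counting

Let $\zeta_\pm=\varepsilon(\pm1+i)$ and $\zeta_0=2i\varepsilon$, and define
$$f_\pm(\lambda)=2\vartheta(\lambda-\zeta_\pm)-\vartheta(\lambda-\zeta_0).$$

**Lemma 9.** We have $f_-\le\mathbf 1_{(-\infty,0]}\le f_+$ and $f_+(\lambda)-f_-(\lambda)\le C\varepsilon^2/(\lambda^2+4\varepsilon^2)$.

*Proof.* By scaling, take $\varepsilon=1$. Then $\pi f_+$ is a continuous argument of $(\lambda-1+i)^2(\lambda-2i)$, whose imaginary part is $2\lambda$. Since $f_+(0)=1$, we get $f_+\in(0,1)$ for $\lambda>0$ and $f_+\in(1,2)$ for $\lambda<0$. The bound on $f_-$ follows from $f_-(\lambda)=1-f_+(-\lambda)$. Finally, $f_+-f_-=\frac2\pi\int_{-1}^1\frac{ds}{(\lambda-s)^2+1}$. ∎

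**Proposition 10.** Let $\Delta=\varepsilon+\omega+\delta^{1/2}\varepsilon^{-9/2}$. Then
$$\limsup_{N\to\infty}\Big|\frac{\mathbb E_p\operatorname{ind}\mathcal L}n-F_0(E)-p\,\mathsf E\vartheta(a-g(E))\Big|\le Cp\varepsilon+Cp\,\mathsf E\min\Big\{1,\frac{\Delta}{|a-g(E)|}\Big\}.$$
By (3.6), when $a=1/r(E)$ the left side equals $|F_p(E)-F_0(E)-p\,\Xi(E)|$.

*Proof.* The matrix $\mathcal L$ is congruent to
$$\mathcal L'=\begin{pmatrix}(B-E)/p&p^{-1/2}\Pi\\p^{-1/2}\Pi^*&D\end{pmatrix}.$$
Let $\Theta(\zeta)=\int\vartheta(\lambda-\zeta)\,\mu_{\mathcal L'}(d\lambda)$. By Lemma 9,
$$2\Theta(\zeta_-)-\Theta(\zeta_0)\le\operatorname{ind}\mathcal L\le2\Theta(\zeta_+)-\Theta(\zeta_0).\tag{5.1}$$

The core block of $(\mathcal L'-\zeta)^{-1}$ is $pG(\zeta)$. If $a_x\ne\infty$, switching on $\chi_x$ adds one row and column and multiplies $\det(\mathcal L'-\zeta)$ by $a_x-\zeta-G^x_{xx}$. Hence
$$\nabla_x\Theta(\zeta)=\vartheta(a_x-\zeta-G^x_{xx}).$$
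Indeed, both sides are continuous in $\zeta$, agree modulo $2$, and tend to $1/2$ as $\zeta\to i\infty$. If $a_x=\infty$, both sides vanish.

Keep the scale $p$ in $\mathcal L'$ fixed, integrate (3.1) over $q\in[0,p]$, and let $N\to\infty$. Bounded convergence gives
$$\frac{\mathbb E_p\Theta(\zeta)}n\to\int\vartheta\Big(\frac{\lambda-E}p-\zeta\Big)\nu_0(d\lambda)+\int_0^p\mathbb E_q\,\vartheta(a_o-\zeta-G^o_{oo})\,dq.\tag{5.2}$$

In the closed lower half-plane, $|\vartheta(w')-\vartheta(w)|\le\min\{1,|w'-w|/|w|\}$. Also, $a_o$ is independent of $G^o_{oo}$. For $\zeta\in\{\zeta_\pm,\zeta_0\}$, Jensen's inequality and Proposition 8 therefore give
$$\big|\mathbb E_q\vartheta(a_o-\zeta-G^o_{oo})-\mathsf E\vartheta(a-g(E))\big|\le C\,\mathsf E\min\{1,\Delta/|a-g(E)|\}.$$
By Lemma 9,
$$\Big|\int f_\pm\Big(\frac{\lambda-E}p\Big)\nu_0(d\lambda)-F_0(E)\Big|\le Cp\varepsilon\operatorname{Im}g(E+2ip\varepsilon)\le Cp\varepsilon .$$
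Insert these two bounds into (5.1) and (5.2). ∎

*Proof of Theorem 2.* Fix $\varepsilon$ and let $p\downarrow0$. Then $\delta\to0$ by (2.3). By Lindelöf's theorem the vertical limit $g(E)$ is also a nontangential limit, so $\omega\to0$. Divide the bound of Proposition 10 by $p$ and take the upper limit. Then let $\varepsilon\downarrow0$, using dominated convergence. ∎

## 6. Proof of Theorem 1

**Lemma 11.** For $\mathbb G$ and $I$ as in Theorem 1, there are $C,c>0$ such that, for all $E\in I$,

1. $|g(E)|\le C$, and $|g(z)-g(E)|\le C|z-E|^{1/2}$ for $z\in\mathbb C^+$ with $|z-E|\le c$;
2. $\sum_y|K_{oy}(E+i\eta)|^4\le C\log^5(1/\eta)$ for $0<\eta\le\frac12$.

*Proof.* **Trees.** Let $b=d-1\ge2$, and define $\beta(z)$ by $z=b\beta+1/\beta$ and $|\beta|^2\le1/b$. Then
$$K_{oy}=g\,\beta^{\operatorname{dist}(o,y)},\qquad g=-\beta/(1-\beta^2).\tag{6.1}$$
The function $\beta=(z-\sqrt{z^2-4b})/(2b)$ is uniformly $\frac12$-Hölder on $\overline{\mathbb C^+}$, and $\sum_kb^k|\beta|^{4k}\le2$. Both claims follow.

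**The lattice $\mathbb Z^d$, $d\ge3$.** We use $K(z)=i\int_0^\infty e^{izt}e^{-itB}dt$ and $|(e^{-itB})_{oy}|=\prod_j|J_{y_j}(2t)|$. For integers $k\ge0$ and $s>0$, the Bessel functions satisfy the classical bounds [Wa, §§3.31, 8.5, 13.74]
$$|J_k(s)|\le\min\big\{1,\ (s/2)^k/k!,\ C|s^2-k^2|^{-1/4}\big\}.$$
Thus $g$ is bounded, and
$$|g(z)-g(z')|\le C\int_0^\infty\min\{1,t|z-z'|\}(1+t)^{-3/2}dt\le C|z-z'|^{1/2}.$$

Let $k=|y|_\infty\ge1$ and $s=2t$. The range $s\le k/2$ contributes at most $k(e/4)^k$ to $|K_{oy}|$. On the remaining range, keep three Bessel factors and use Hölder's inequality. This gives
$$|K_{oy}|\le k(e/4)^k+C\max_{0\le j\le k}\int_{k/2}^\infty|s^2-j^2|^{-3/4}ds\le Ck^{-1/2}.\tag{6.2}$$

Let $\nu'$ be the density of states of $\mathbb Z^{d-1}$. Its Stieltjes transform at height $\eta\le\frac12$ is bounded by $C\int_0^\infty e^{-\eta t}(1+t)^{-1}dt\le C\log(1/\eta)$. So intervals of length $\ell\le\frac12$ have $\nu'$-mass at most $C\ell\log(1/\ell)$.

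The entries of the resolvent of $\mathbb Z$ at $w$ are bounded by $|w^2-4|^{-1/2}$. Plancherel's theorem in $d-1$ coordinates, followed by a dyadic decomposition around $\lambda=E\pm2$, gives for every $j$
$$\sum_{y:\,y_1=j}|K_{oy}|^2\le\int\frac{\nu'(d\lambda)}{|(E+i\eta-\lambda)^2-4|}\le C\log^2(1/\eta).$$
The shell $|y|_\infty=k$ lies in $2d$ coordinate hyperplanes. By (6.2), it contributes at most $Ck^{-1}\log^2(1/\eta)$ to the sum in claim 2. The shells with $k\le1/\eta$ therefore contribute $O(\log^3(1/\eta))$. By (6.2) and (3.3), the others contribute at most $C\eta\sum_y|K_{oy}|^2\le C$.

**The lattice $\mathbb Z^2$.** Choose $\psi\in C_c^\infty(\mathbb R\setminus\{0,\pm4\})$ equal to $1$ near $I$. The Fourier symbol of $(1-\psi(B))K(E+i\eta)$ is smooth, uniformly in $E\in I$ and $\eta$. Its kernel therefore decays faster than any power.

For $0<|\lambda|<4$, the curve $2\cos\theta_1+2\cos\theta_2=\lambda$ is smooth. Its curvature is a nonzero multiple of
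$$\cos\theta_1\sin^2\theta_2+\cos\theta_2\sin^2\theta_1=\tfrac\lambda2(1-\cos\theta_1\cos\theta_2)\ne0 .$$
By stationary phase [St, Ch. VIII], the coarea measures on these curves have Fourier transforms $O((1+|y|)^{-1/2})$, uniformly for $\lambda\in\operatorname{supp}\psi$. Integrating against $\psi(\lambda)/(\lambda-E-i\eta)$ gives
$$|K_{oy}|\le C(1+|y|)^{-1/2}\log(1/\eta).$$
Sum the fourth power over $|y|\le1/\eta$, and use (3.3) for the remaining $y$ as before. This proves claim 2. Claim 1 holds because $\nu_0$ has a smooth density near $I$. ∎

*Proof of Theorem 1.* Both $F_p-F_0$ and $p\,\Xi$ lie in the window of length $p$ given by (1.2). We may therefore assume that $p$ is small. Take $\varepsilon=p^{1/12}$. Lemma 11 gives $\omega\le Cp^{11/24}$ and
$$\delta^{1/2}\varepsilon^{-9/2}\le Cp^{1/8}\log^{5/2}(1/p).$$
Hence $\Delta\le Cp^{1/12}$, and Proposition 10 gives the stated bound.

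For (2.2), use $|a-g(E)|\ge\operatorname{Im}g(E)$. The density of $\nu_0$ is the Kesten–McKay density or a convolution of arcsine densities. It is bounded below on compact subsets of the open band. ∎

**Remark.** Proposition 10 allows any law for $a$. Consider the dilute Anderson model $B+\operatorname{diag}(\chi_xw_x)$ with i.i.d. real $w_x$, and take $a=-1/w$ in (3.5). In the range of (2.2), its integrated density of states is
$$F_0(E)-\frac p\pi\,\mathsf E\arg\big(1+wg(E)\big)+O(p^{13/12}).$$
This follows first at continuity points, and then everywhere by right continuity.

## 7. Proof of Theorem 3

### Upper bounds

As in [KP], we differentiate twice in $p$ and use the Ward inequality. The gain comes from working with the logarithm of the determinant and using the symmetry of its second difference.

Fix a finite core, and use $S_p,R_p$ for the finite-volume remainders. Let $z=E+i\eta$, and take $v_x=r_x(z)$ in Section 3. Cauchy–Schwarz gives $|r|^2\le\kappa\operatorname{Im}r/\eta$. Hence
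$$\operatorname{Im}(-1/t_x)\ge\eta/\kappa_x+\operatorname{Im}G^x_{xx},$$
which implies
$$|t_x|\le\frac{\kappa_x}\eta,\qquad |t_x|\le\frac1{\operatorname{Im}G^x_{xx}},\qquad |t_x|^2\operatorname{Im}G^x_{xx}\le\operatorname{Im}t_x.\tag{7.1}$$
The function $t_x$ maps $\mathbb C^+$ holomorphically to itself. By the first bound, it is the Stieltjes transform of a positive measure of mass at most $\kappa_x$. Thus
$$\int\operatorname{Im}t_x(E+i\eta)\,dE\le\pi\kappa_x.\tag{7.2}$$

With principal logarithms, put
$$\Lambda(z)=\int\log(\lambda-z)\,d\Big(\mu_A-\mu_B-\sum_x\chi_x\mu_{T_x}\Big).$$
By the Schur complement formula, $e^\Lambda=\det(G^{-1})/\det(B-z)$. So $e^{\nabla_x\Lambda}=1-r_xG^x_{xx}=r_x/t_x$. Comparing branches as $z\to i\infty$ gives
$$\nabla_x\Lambda=\log r_x-\log t_x.$$
This is integrable, since $|r_x/t_x|^{\pm1}\le1+\kappa_x/\eta^2$. Let $L_q=n^{-1}\mathbb E_q\Lambda$ and
$$U_p=p^{-2}\int_0^p(p-q)\,\partial_q^2L_q\,dq.$$
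By (1.1) and Taylor's formula,
$$S_p=-U_p',\qquad -\pi^{-1}\operatorname{Im}U_p(\cdot+i\eta)=P_\eta*\Phi.\tag{7.3}$$
Here $\Phi$ is the distribution function of the finite signed measure $R_p$, and $P_\eta$ is the Poisson kernel.

By (3.1), $\partial_q^2L_q=n^{-1}\sum_{x\ne y}\mathbb E_q\ell_{xy}$, where $\ell_{xy}=\nabla_x\nabla_y\Lambda$. Let $t_x^j$ be the value of $t_x$ when $\chi_y=j$, and $t_y^j$ the value of $t_y$ when $\chi_x=j$. Then
$$\ell_{xy}=\log t_x^0-\log t_x^1=\log t_y^0-\log t_y^1 .$$
In particular $|\operatorname{Im}\ell_{xy}|<\pi$. By (3.2),
$$e^{\ell_{xy}}=t_y^0/t_y^1=1-w,\qquad w=t_x^0t_y^0\,(G^{xy}_{xy})^2.\tag{7.4}$$

*A uniform bound.* If $|\operatorname{Im}\ell|\le\pi$, then
$$|\sinh(\ell/2)|^2=\sinh^2(\operatorname{Re}\ell/2)+\sin^2(\operatorname{Im}\ell/2)\ge|\ell|^2/\pi^2.$$
With (7.4) and (7.1), this gives
$$|\ell_{xy}|\le\frac{\pi|w|}{2|1-w|^{1/2}}=\frac\pi2|t_x^0|\,|t_y^0t_y^1|^{1/2}|G^{xy}_{xy}|^2\le\frac{\pi\kappa_y}{2\eta}\,\frac{|G^{xy}_{xy}|^2}{\operatorname{Im}G^{xy}_{xx}}.\tag{7.5}$$
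The variable $\kappa_y$ is independent of $G^{xy}$. Average over it, replace $G^{xy}$ by $G^x$ using (3.4), and sum over $y$ using (3.3). We obtain
$$|\partial_q^2L_q|\le\frac{\pi\bar\kappa}{2(1-q)\eta^2}.$$

*An integrated bound.* We have
$$|\operatorname{Im}\ell_{xy}|=|\arg(1-w)|\le\pi|w|\le\frac\pi2\big(|t_x^0|^2+|t_y^0|^2\big)|G^{xy}_{xy}|^2.$$
Symmetry in $x,y$, followed by (3.4), (3.3) and (7.1), gives
$$|\operatorname{Im}\partial_q^2L_q|\le\frac{\pi}{(1-q)n}\sum_x\mathbb E_q\Big[|t_x|^2\sum_y|G^x_{xy}|^2\Big]\le\frac{\pi}{(1-q)\eta n}\sum_x\mathbb E_q\operatorname{Im}t_x .$$

Since $(p-q)/(1-q)\le p$, these two bounds together with (7.2) and (7.3) yield
$$|U_p(z)|\le\frac{\pi\bar\kappa}{2\eta^2},\qquad\|P_\eta*\Phi\|_{L^1}\le\frac{\pi\bar\kappa}\eta.\tag{7.6}$$
Cauchy's estimate on a disc of radius $\eta/3$ gives $|S_p(z)|\le\frac{27\pi}8\bar\kappa\eta^{-3}\le11\bar\kappa\eta^{-3}$.

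Now let $f\in C_c^{2,\alpha}$. Take a Littlewood–Paley decomposition $f=\sum_{j\in\mathbb Z}k_j*f$, which converges uniformly. Here $\hat k_j(\theta)=\hat k(2^{-j}\theta)$, with $\hat k$ smooth and supported in $\frac12\le|\theta|\le2$.

Write $k_j=P_{2^{-j}}*\tilde k_j$, where $\tilde k_j$ has Fourier transform $e^{2^{-j}|\theta|}\hat k(2^{-j}\theta)$. The $\tilde k_j$ are dilates of one Schwartz function whose moments all vanish. Hence
$$\|\tilde k_j*f'\|_\infty\le C\min\{2^j,2^{-j(1+\alpha)}\}\|f\|_{C^{2,\alpha}}.$$
Integration by parts and (7.6) give
$$|R_p(f)|\le\sum_j\Big|\int(\tilde k_j*f')\,(P_{2^{-j}}*\Phi)\Big|\le C\bar\kappa\|f\|_{C^{2,\alpha}}\sum_j\min\{4^j,2^{-j\alpha}\}.$$
This proves (i) for finite cores.

Finally, average over the core and let $N\to\infty$. The function $H=g-1/r$ maps $\mathbb C^+$ to itself, so $|H'/H|\le1/\eta$. The integrand in (2.1) is therefore bounded by $m/\eta$. Local convergence and dominated convergence give $h_N\to h$, with $|h_N|\le\mathsf Em/\eta$. Dominated convergence in the Helffer–Sjöstrand formula then gives $\phi_N(f)\to\phi(f)$ for $f\in C_c^2$. Both bounds pass to the limit.

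### Optimality

Let $\mathbb G$ be the $(b+1)$-regular tree, $b\ge2$, approximated by finite $(b+1)$-regular graphs. Let the decoration consist of $3b$ leaves, so that $r=-3b/z$. All spectra lie in a fixed bounded interval, and in the limit $N\to\infty$ we have $U_p(z)=R_p(\log(\cdot-z))$.

Either bound in (ii) would imply, for bounded $E$,
$$|U_p(E+i\eta)|\le C\eta^{-1-\alpha}\qquad(0<\eta<1),\tag{7.7}$$
uniformly in small $p$. In the first case, integrate $U_p'=-S_p$ down from $E+i$ and use (7.6). In the second, test against a cutoff of $\log(\cdot-z)$. We show that (7.7) fails for large $b$.

Put $t=(1/r-g)^{-1}$ and $w_k=t^2g^2\beta^{2k}$, with $\beta$ as in (6.1). We claim that for fixed $z\in\mathbb C^+$,
$$\lim_{p\downarrow0}\operatorname{Re}U_p(z)=\frac12\sum_{k\ge1}(b+1)b^{k-1}\log|1-w_k|.\tag{7.8}$$
Let $x$ be a uniformly chosen core vertex. Then
$$\partial_q^2L_q=(1-q)^{-1}\mathbb E_q\sum_{y\ne x}(1-\chi_y)\ell_{xy}.$$
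By (7.1) and (7.5), each summand is at most $C_z|G^x_{xy}|^2$ in modulus.

Let $N\to\infty$ and $q\to0$ jointly. The graph seen from $x$ converges locally, in probability, to the undecorated tree. By (7.4), the real parts of the summands at distance $k$ converge to $\log|1-w_k|$. Moreover,
$$\sum_y|G^x_{xy}|^2\le\operatorname{Im}G^x_{xx}/\eta\ \longrightarrow\ \operatorname{Im}g/\eta=\sum_y|K_{oy}|^2,$$
and these quantities are bounded by $\eta^{-2}$. So the contribution of distant $y$ is uniformly small, which proves (7.8).

For real $z>2\sqrt b$,
$$gr=\frac{3b\beta^2}{(1-\beta^2)(1+b\beta^2)}.$$
This is less than $1$ at $b\beta^2=\frac14$ and greater than $1$ at $b\beta^2=\frac12$. So $gr=1$ at some $E_0>2\sqrt b$, where $\beta_0=\beta(E_0)$ satisfies $\frac14<b\beta_0^2<\frac12$.

The derivative of $g-1/r$ at $E_0$ is positive. At $z=E_0+i\eta$ we therefore have, for some $c>0$,
$$w_k=-c\,\eta^{-2}\beta_0^{2k}e^{O(k\eta)}.$$
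For small $\eta$ and $k\le\eta^{-1/2}$, this gives $\operatorname{Re}w_k\le-\frac c2\eta^{-2}\beta_0^{2k}$. These terms of (7.8) are positive. The terms with $k>\eta^{-1/2}$ sum to $o(1)$, because $b|\beta|^2\le\frac34$.

The single term $k=\lfloor\log\eta/\log\beta_0\rfloor$ is at least $c'\eta^{-\gamma}$, where $c'>0$ and
$$\gamma=\frac{\log b}{\log(1/\beta_0)}>\frac{2\log b}{\log(4b)} .$$
For large $b$ we have $\gamma>1+\alpha$, which contradicts (7.7). ∎
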